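\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The convergence threshold of the tree expansion for fractional stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
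Let $X$ solve a stochastic differential equation with drift, driven by a $d$-dimensional fractional Brownian motion with Hurst parameter $H$. Neuenkirch, Nourdin, R\"o{\ss}ler and Tindel proved that the expansion of $\E f(X_t)$ in powers of $t$ converges at all times if $H>1/2$ and the $m$-fold derivatives of $f$ along the vector fields grow at most like $K^m(m!)^\ka$ with $\ka<1/2$. We determine all exponents $\ka$ for which this conclusion holds, for every $H>1/4$, and for every $H\in(0,1)$ when $d=1$. The threshold is $\min\{2H/(2H+1),1/2\}$, and it is included exactly when $d=1$ and $H<1/2$. We also find the optimal factorial exponent for the terms of the expansion. For $H<1/2$ the threshold is strictly larger than any which can be reached by estimating the iterated integrals one by one.
\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{sde}
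X_t^a=a+\int_0^t\sigma(X_s^a)\,dB_s+\int_0^t b(X_s^a)\,ds,\qquad t\ge0,
\end{equation}
in $\R^n$, where $b,\sigma$ are smooth and $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$. For a smooth function $f$, the quantity $P_tf(a)=\E f(X_t^a)$ has a formal expansion
\begin{equation}\label{series}
\sum_{j,k\ge0}\Gamma_{j,k}\,t^{j+kH}.
\end{equation}
We ask when this series converges to $P_tf(a)$ for all $t$.

Three kinds of results are available.
\begin{enumerate}
\item {\it Expansions of finite order.} These were obtained for $H>1/3$ by Baudoin and Coutin \cite{BC} when $b=0$, and by Neuenkirch, Nourdin, R\"o{\ss}ler and Tindel \cite{NNRT} with a drift and in terms of rooted trees. The Euler estimates of Friz and Victoir \cite{FV08} apply for all $H>1/4$. Formulas for the expected iterated integrals in this range are given in \cite{CF}.
\item {\it Pathwise convergence.} Criteria for the convergence of the Taylor series of $X$ are given by Baudoin and Zhang \cite{BZ} for $H>1/2$ and by Feng and Zhang \cite{FZ} for rough paths.
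\item {\it Convergence of (\ref{series}).} Suppose that the $m$-fold derivatives of $f$ along the vector fields, and their gradients, are uniformly bounded by $K^m(m!)^\ka$. By \cite[Theorem 2.4]{NNRT}, the series converges to $P_tf(a)$ at all times if $H>1/2$ and $\ka<1/2$. The underlying bound on expected iterated integrals was sharpened in \cite{Pa}. For $H>1/4$, Chevyrev and Lyons \cite{CL} deduced from the estimates of Cass, Litterer and Lyons \cite{CLL} that the expected signature has an infinite radius of convergence. This corresponds to $\ka=0$.
\end{enumerate}

The convergence results in the last item rest on multiplying a bound on the derivatives of $f$ by a bound on the iterated integrals. For $H<1/2$, expected iterated integrals of order $m$ can be as large as $(m!)^{-H-o(1)}$, so this method cannot go beyond $\ka=H$. We show that the true threshold is
$$
\ka_H=\min\Big\{\frac{2H}{2H+1},\frac12\Big\},
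$$
which lies strictly between $H$ and $1/2$ when $H<1/2$. More precisely, we improve the theorem of \cite{NNRT} as follows.
\begin{enumerate}
\item The series converges to $P_tf(a)$ at all times if $\ka<\ka_H$. This holds for every $H>1/4$, and for every $H\in(0,1)$ if $d=1$. For $\ka>\ka_H$ the series can diverge at every $t>0$.
\item At $\ka=\ka_H$, convergence at all times holds if $d=1$ and $H<1/2$, and can fail in all other cases.
\item The terms of order $m$ are at most $(m!)^{\lambda+o(1)}$, where $\lambda=\ka(H+\frac12)-H$ for $H\le1/2$ and $\lambda=\ka-\frac12$ for $H\ge1/2$. This exponent is optimal.
\item The growth of order $\ka$ is needed only at the point $a$. Elsewhere a local bound of order $m!$, which all analytic data satisfy, is enough. The expansion of $f(X^a_t)$ itself converges in every $L^r$.
\end{enumerate}

The gain over $\ka=H$ comes from cancellations which are forced by the finite dimension of the state space. We regard the sum of all terms of order $m$ as a polynomial in a complex driving path. The growth assumption makes this polynomial very small on paths of bounded length. Finite dimensionality shows that it is at most $C^m$ on paths with an arbitrarily small H\"older exponent. Complex interpolation then bounds it at the regularity $H+\frac12$ of the Cameron--Martin space, and Gaussian concentration does the rest.

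Several ingredients are borrowed. Section \ref{sec:real} is a version of the realization theorem of Fliess \cite{Fl} (see also \cite{Ja}), which we prove by a maximal rank argument in the manner of \cite{Su73}. Replacing a piece of a rough path by a short path with the same truncated signature is the method of \cite{FV08}. Our use of Borell's inequality follows \cite{CLL}, where the exponent $2H+1$ appears in tail estimates. For the sharpness of those estimates, obtained with oscillating Cameron--Martin shifts, see \cite{BG,BGW}. Our counterexamples combine such shifts with the hyperbolic development used in \cite{HL}.

Section 2 contains the statements. The deterministic estimates are proved in Section 3, and the Gaussian tools are collected in Section 4. Convergence is proved in Section 5 and optimality in Section 6.

\section{Main results}

The components $B^1,\dots,B^d$ of $B$ are independent centered Gaussian processes with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. We put $B_t^0=t$. Throughout the paper,
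$$
\text{either}\quad H\in(1/4,1),\qquad\text{or}\quad d=1\text{ and }H\in(0,1).
$$

\subsection{The equation and its formal expansion}

We keep the standing assumption of \cite{NNRT}:
\begin{itemize}
\item[(A)] $f$, $b$ and $\sigma$ are smooth, and bounded together with all their derivatives.
\end{itemize}
Let $B^{(J)}$ be the piecewise linear interpolation of $B$ with step $2^{-J}$. The solutions of (\ref{sde}) driven by $B^{(J)}$, and the iterated integrals of $(t,B^{(J)}_t)$, converge almost surely as $J\to\infty$. For $H>1/4$ this follows from rough path theory \cite{CQ,FV,Ly}. For $d=1$ it follows from \cite{Do,Su78} and formula (\ref{scalar}) below. The limits define $X^a$ and the iterated integrals of $B$. They agree with those of \cite{NNRT} for $H>1/3$.

Let $\cA_m=\{0,\dots,d\}^m$, and let $\cA_{j,k}\subset\cA_{j+k}$ consist of the words with exactly $j$ zeros. Set
$$
\cD^0=\sum_{l=1}^n b^l\partial_l,\qquad \cD^i=\sum_{l=1}^n\sigma^{l,i}\partial_l\quad(1\le i\le d),\qquad \cD^\al=\cD^{\al_1}\cdots\cD^{\al_m}.
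$$
For $j+k=m$ define
$$
Y_{j,k}(t)=\sum_{\al\in\cA_{j,k}}\cD^\al f(a)\int_{0<t_1<\dots<t_m<t}dB^{\al_1}_{t_1}\cdots dB^{\al_m}_{t_m},
\qquad \Gamma_{j,k}=\E\,Y_{j,k}(1),
$$
with $Y_{0,0}=f(a)$. By scaling, $Y_{j,k}(t)$ has the law of $t^{j+kH}Y_{j,k}(1)$. In the language of \cite[Section 5.1]{NNRT}, $\Gamma_{j,k}t^{j+kH}$ is the total contribution of the labelled trees with $j$ deterministic and $k$ stochastic nodes. Thus the partial sums of (\ref{series}) over $j+k\le m$ are those of the tree expansion.

\subsection{Convergence of the expansion of $P_t$}

The growth condition of \cite{NNRT} is the following.
\begin{itemize}
\item[(U$_\ka$)] There is $K$ such that $\|\cD^\al f\|_\infty+\|\nabla\cD^\al f\|_\infty\le K^m(m!)^\ka$ for all $m\ge1$ and $\al\in\cA_m$.
\end{itemize}
For $\ka<1$ it implies both of the conditions that we shall use:
\begin{itemize}
\item[(G$_\ka$)] There is $K$ such that $|\cD^\al f(a)|\le K^m(m!)^\ka$ for all $m\ge1$ and $\al\in\cA_m$.
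\item[(L)] For each compact $Q\subset\R^n$ there is $K_Q$ such that $\sup_Q|\cD^\al f|\le K_Q^m\,m!$ for all $m\ge1$ and $\al\in\cA_m$.
\end{itemize}
Put $\theta_H=\min\{H+\frac12,1\}$, so that $\ka_H=1-1/(2\theta_H)$, and
$$
\lambda=\tfrac12-(1-\ka)\theta_H=\theta_H(\ka-\ka_H),\qquad \nu=(\tfrac12-\ka)(\tfrac12-H).
$$

\begin{definition}
An exponent $\ka\ge0$ is \emph{admissible} if $\ka<\ka_H$, or if $\ka=\ka_H$, $d=1$ and $H<1/2$.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm (A)} and {\rm (G$_\ka$)} with $\ka\in[0,1)$. Let $r\ge1$ and $\ep>0$, and set for $m\ge2$
$$
u_m=\begin{cases} m^{\lambda}(\log m)^{-\nu}&\text{if $d=1$ and $H<1/2$,}\\ m^{\lambda+\ep}&\text{otherwise.}\end{cases}
$$
\begin{enumerate}
\item There is a constant $C$ such that
\begin{equation}\label{terms}
\|Y_{j,k}(t)\|_{L^r}\le (Cu_m)^m\,t^{j+kH},\qquad m=j+k\ge2,\quad t\ge0.
\end{equation}
\item Suppose moreover that {\rm (L)} holds and that $\ka$ is admissible. Take $\ep$ so small that $u_m\to0$. Then for every $t\ge0$ we have $f(X_t^a)=\sum_{j,k}Y_{j,k}(t)$ almost surely and in $L^r$, and
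\begin{equation}\label{expansion}
P_tf(a)=\sum_{j,k\ge0}\Gamma_{j,k}\,t^{j+kH}.
\end{equation}
These series converge absolutely. For every $T>0$ there is $C$ such that
\begin{equation}\label{remainder}
\Big\|f(X_t^a)-\sum_{j+k<m}Y_{j,k}(t)\Big\|_{L^r}\le (Cu_m)^m\,t^{mH},\qquad m\ge2,\quad t\in[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

Neither the exponent $\lambda$ nor the set of admissible exponents can be improved, even under the stronger assumption (U$_\ka$).

\begin{theorem}\label{sharp}
Let $n=4$.
\begin{enumerate}
\item For every $\ka\in(0,1)$ there are a point $a$, smooth compactly supported $f,b,\sigma$ satisfying {\rm (U$_\ka$)}, and $c>0$, such that
\begin{equation}\label{lower}
|\Gamma_{j,k}|\ge\big(c\,m^{\lambda}(\log m)^{\theta_H-1}\big)^m,\qquad m=j+k,
\end{equation}
for infinitely many $(j,k)$. If $\ka>\ka_H$, the terms of (\ref{series}) are therefore unbounded for every $t>0$.
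\item If $\ka_H$ is not admissible, there are a point $a$ and smooth compactly supported $f,b,\sigma$ satisfying {\rm (U$_{\ka_H}$)} for which the terms of (\ref{series}) are unbounded for all large $t$.
\end{enumerate}
In both divergence statements, the terms remain unbounded when they are grouped according to $j+k$.
\end{theorem}

\begin{corollary}
Fix $d$, $H$ and $\ka\ge0$. The expansion (\ref{expansion}) holds at all times, for all $n$ and all data satisfying {\rm (A)} and {\rm (U$_\ka$)}, if and only if $\ka$ is admissible.
\end{corollary}

\begin{remark}{\rm
{\bf (1)} Real analytic $f,b,\sigma$ satisfy (L), by Cauchy's estimates on $m$ nested polydiscs. Some condition away from $a$ is needed in order to identify the sum: consider $X^a=a+B$ and a nonzero $f\ge0$ which is flat at $a$.

\medskip\noindent
{\bf (2)} For $H>1/2$, the bound (\ref{terms}) follows with $\ep=0$ from \cite[Proposition 5.7]{NNRT} and hypercontractivity, and the role of the value $1/2$ is already pointed out in \cite[Remark 2.5]{NNRT}. The main new case is $H<1/2$.

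\medskip\noindent
{\bf (3)} For $H<1/2$, the computation of Section \ref{sec:ex1} with $N=1$ shows that some expected iterated integrals of order $m$ have modulus at least $(m!)^{-H-o(1)}$, along a sequence of $m$. This is the obstruction mentioned in the introduction.

\medskip\noindent
{\bf (4)} For $d\ge2$ and $H<1/2$ we do not know whether (\ref{terms}) holds with $\ep=0$. In particular, at $\ka=\ka_H$, where convergence at all times fails, we do not decide whether the series always converges for small $t$.
}\end{remark}

\section{Some estimates for Chen--Fliess series}

This section is deterministic. We assume (A) and (G$_\ka$) with $\ka\in[0,1)$, and we set $\rho=1/(1-\ka)$. Constants $C$ may depend on the data and on fixed exponents, but never on the order $m$ or on the path.

\subsection{Paths and signatures}

A \emph{path} is a Lipschitz map $x$ from a compact interval to $\C^{d+1}$, considered up to translation and reparametrization. We write $\ell(x)$ for its length, $xy$ for concatenation, $x^{-1}$ for the reversed path and $x_I$ for the restriction to $I$. A vector is identified with the corresponding segment, and $e_0,\dots,e_d$ is the canonical basis. Let
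$$
S^\al(x)=\int_{t_1<\dots<t_m}dx_{t_1}^{\al_1}\cdots dx_{t_m}^{\al_m},\qquad |S_m(x)|=\sum_{\al\in\cA_m}|S^\al(x)|\le\frac{(C\ell(x))^m}{m!}.
$$
The signature $S=(S^\al)_\al$ satisfies Chen's relations $S(xy)=S(x)S(y)$ and $S(x^{-1})=S(x)^{-1}$.

Let ${\bf S}_N(x)$ be the signature up to level $N$ of $x$ regarded as a path in the real Euclidean space $\R^{2d+2}$. For $p\ge1$, let $\|x\|_{p,I}$ be the $p$-variation on $I$ of the lift of $x$ to level $\lfloor p\rfloor$, in the Carnot--Carath\'eodory metric. We omit $I$ if it is the whole interval. Then
$$
\|x\|_p\le\ell(x),\qquad \|xy\|_p\le\|x\|_p+\|y\|_p,\qquad \|\zeta x\|_p=|\zeta|\,\|x\|_p\quad(\zeta\in\C).
$$
The function $I\mapsto\|x\|_{p,I}^p$ is a control, that is, it is continuous, superadditive and zero on points. We use three standard facts, in which $N\ge p$ is a fixed integer.
\begin{itemize}
\item[(R1)] $|S_m(x)|\le (C\|x\|_p)^m/(m!)^{1/p}$ for all $m\ge1$ \cite[Theorem 2.2.1]{Ly}.
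\item[(R2)] There is a path $g$ with ${\bf S}_N(g)={\bf S}_N(x)$ and $\ell(g)\le C\|x\|_p$ \cite[Theorems 7.32 and 9.5]{FV}.
\item[(R3)] Consider an equation driven by $x$ along fixed $C_b^\infty$ vector fields, and let $\|x\|_p\le1$. The solution stays within distance $C\|x\|_p$ of its starting point. If ${\bf S}_N(x)=1$, it ends within distance $C\|x\|_p^N$ of that point. The constants do not depend on the starting point \cite[Theorem 10.14 and Corollary 10.15]{FV}.
\end{itemize}

Let $\cE$ be the vector space of complex families $q=(q_\al)$, indexed by all words, such that $|q_\al|\le MK^m(m!)^\ka$ for some $M,K$ and all $m\ge0$, $\al\in\cA_m$. A subset of $\cE$ is called \emph{bounded} if $M,K$ can be chosen uniformly on it. Define
$$
(q\cdot x)_\al=\sum_\beta S^\beta(x)\,q_{\beta\al}.
$$
Since $(m+l)!\le2^{m+l}m!\,l!$ and $\sum_l s^l/(l!)^{1-\ka}\le Ce^{Cs^\rho}$ for $s\ge0$, we have
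\begin{equation}\label{action}
|(q\cdot x)_\al|\le C_KM(2K)^m(m!)^\ka\exp\big(C_K\ell(x)^\rho\big),\qquad\al\in\cA_m.
\end{equation}
By Chen's relations, $(q\cdot x)\cdot y=q\cdot(xy)$, and $q\mapsto q\cdot x$ is a linear bijection of $\cE$.

\begin{lemma}\label{unique}
Let $x$ be a path on $[0,1]$. Let $(q(t))_{t\in[0,1]}$ be bounded in $\cE$, with Lipschitz coordinates satisfying $dq_\al=\sum_iq_{i\al}\,dx^i$. Then $q(1)=q(0)\cdot x$.
\end{lemma}

\begin{proof}
Iterate the integral equation $l$ times. For $\al\in\cA_m$ the remainder is at most $MK^{m+l}((m+l)!)^\ka(C\ell(x))^l/l!$, which tends to $0$ as $l\to\infty$.
\end{proof}

Put ${\bf c}=(\cD^\al f(a))_\al\in\cE$ and
$$
F_{j,k}(x)=\sum_{\al\in\cA_{j,k}}{\bf c}_\al S^\al(x),\qquad F_m=\sum_{j+k=m}F_{j,k},\qquad F(x)=\sum_{m\ge0}F_m(x)=({\bf c}\cdot x)_\emptyset.
$$
Note that $F(\zeta x)=\sum_m\zeta^mF_m(x)$ is an entire function of $\zeta$.

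\subsection{A holomorphic realization}\label{sec:real}

The coefficients of (\ref{sde}) need not be analytic. Nevertheless, $\bf c$ is also generated by a holomorphic system. This is where the finite dimension of $\R^n$ enters.

\begin{proposition}\label{real}
There are $n'\le n$, an open ball $U\subset\C^{n'}$ centered at $0$, a bounded map $\Psi:U\to\cE$ with holomorphic coordinates and $\Psi(0)={\bf c}$, and holomorphic maps $W_0,\dots,W_d:\C\times U\to\C^{n'}$, such that $\Psi^\xi(u)=\Psi(u)\cdot(\xi e_1)$ satisfies
\begin{equation}\label{W}
d_u\Psi_\al^\xi(u)\,W_i(\xi,u)=\Psi^\xi_{i\al}(u),\qquad |W_i(\xi,u)|\le Ce^{C|\xi|^\rho}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: A bound on the rank.} For a sequence of letters $i_1,\dots,i_l$ and $s\in\C^l$, put $x(s)=(s_1e_{i_1})\cdots(s_le_{i_l})$ and $\Phi(s)={\bf c}\cdot x(s)$. We call $\Phi$ a polygonal map. Its coordinates are the entire functions
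$$
\Phi_\al(s)=\sum_{k_1,\dots,k_l\ge0}\frac{s_1^{k_1}\cdots s_l^{k_l}}{k_1!\cdots k_l!}\,(\cD^{i_1})^{k_1}\cdots(\cD^{i_l})^{k_l}\cD^\al f(a).
$$
By (\ref{action}) and Cauchy's estimates, the partial derivatives of $\Phi$ belong to $\cE$, and differentiation commutes with the action of a fixed path.

The series above is the Taylor series at $0$ of the smooth function
$$
\R^l\ni s\longmapsto \cD^\al f\big(e^{s_l\cD^{i_l}}\circ\dots\circ e^{s_1\cD^{i_1}}(a)\big),
$$
where $e^{s\cD^i}$ denotes the flow of $\cD^i$. All these functions factor through one map into $\R^n$, so their Jacobian minors of order $n+1$ vanish. The corresponding minors of $\Phi$ are entire and have zero Taylor series. Hence $d\Phi(s)$ has rank at most $n$ for every $s\in\C^l$.

\medskip\noindent
{\it Step 2: The chart.} Let $n'$ be the largest rank of any polygonal map at any point, attained by $\Phi$ at $s^*$. If $n'=0$, then ${\bf c}_\al=0$ for all nonempty $\al$, and the assertion is trivial. Otherwise choose $n'$ variables whose partial derivatives at $s^*$ are independent. For $u\in\C^{n'}$, regarded as an increment of these variables, set
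$$
\Psi(u)=\Phi(s^*+u)\cdot x(s^*)^{-1}.
$$
Then $\Psi(0)={\bf c}$. Since paths act bijectively, $d\Psi(0)$ is injective. Choose a ball $U$ on which some fixed minor of $d\Psi$ of order $n'$ is bounded away from zero. By (\ref{action}), $\Psi$ is bounded on $U$.

\medskip\noindent
{\it Step 3: The vector fields.} For fixed $\xi$ and $i$, the map
$$
(u,s)\longmapsto\Psi(u)\cdot(\xi e_1)(se_i)(-\xi e_1)
$$
is obtained by freezing variables in a polygonal map. Its rank is thus at most $n'$. At $s=0$ its derivative in $u$ is $d\Psi(u)$, which has rank $n'$. Therefore its derivative $v(\xi,u)$ in $s$ at $s=0$ equals $d\Psi(u)W_i(\xi,u)$ for a unique vector $W_i(\xi,u)$.

Each coordinate of $v$ is holomorphic. By (\ref{action}) and Cauchy's estimate on $|s|\le1$, we have $|v_\al(\xi,u)|\le C_\al e^{C|\xi|^\rho}$. Cramer's rule for the chosen minor involves only $n'$ coordinates, and shows that $W_i$ is holomorphic and satisfies the bound in (\ref{W}). Letting $\xi e_1$ act on $d\Psi(u)W_i=v$ gives the identity in (\ref{W}).
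\end{proof}

\begin{corollary}\label{local}
{\rm (a)} If the solution of $du=\sum_iW_i(0,u)\,dx^i$ starting from $0$ exists in $U$ along the whole path $x$, then $|F(x)|\le C$.

\noindent{\rm (b)} Let $d=1$. There is $C_0>0$ with the following property. If $R\ge1$, $|\tau|\le e^{-C_0R^\rho}$, and $x:[0,1]\to\C$ is Lipschitz with $x_0=0$ and $\|x\|_\infty\le R$, then the path $y_t=(\tau t,x_t)$ satisfies $|F(y)|\le e^{C_0R^\rho}$.
\end{corollary}

\begin{proof}
(a) By (\ref{W}), Lemma \ref{unique} applies to $q(t)=\Psi(u_t)$. Hence $F(x)$ is a value of $\Psi_\emptyset$ on $U$.

(b) If $C_0$ is large, the solution of $\dot u_t=\tau W_0(x_t,u_t)$, $u_0=0$, stays in $U$ up to time $1$. Since $\partial_\xi\Psi^\xi_\al=\Psi^\xi_{1\al}$, the family $q(t)=\Psi^{x_t}(u_t)$ satisfies $dq_\al=q_{0\al}\,\tau\,dt+q_{1\al}\,dx_t$. Thus $F(y)=\Psi_\emptyset^{x_1}(u_1)$, and we conclude by (\ref{action}).
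\end{proof}

\subsection{Interpolation for rough paths}

A \emph{binary sequence} is a sequence of partitions $\pi_0,\pi_1,\dots$ of an interval $I_0$ such that $\pi_0=\{I_0\}$ and each $I\in\pi_l$ is the union of two consecutive intervals $I',I''\in\pi_{l+1}$. Let $\omega$ be a control on $I_0=[0,t]$ with $\omega(I)\ge|I|$. Dividing the range of $s\mapsto\omega([0,s])$ into $2^l$ equal parts gives a binary sequence with
\begin{equation}\label{split}
\omega(I)\le2^{-l}\omega(I_0),\qquad I\in\pi_l.
\end{equation}
The next proposition is the main estimate of the paper.

\begin{proposition}\label{interp}
Fix $p\ge1$, $\theta\in(0,1)$ and $\ep>0$. Let $m\ge1$, and define $J$ by $m\le2^J<2m$. Suppose that a path $x$ satisfies, for some binary sequence and some $A>0$,
\begin{equation}\label{holder}
\|x\|_{p,I}\le A\,2^{-l\theta},\qquad I\in\pi_l,\quad0\le l\le J.
\end{equation}
Then, for $j+k=m$,
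$$
|F_{j,k}(x)|\le\big(CA\,m^{-(1-\ka)\theta+\ep}\big)^m.
$$
The same holds if $x$ is a geometric $p$-rough path.
\end{proposition}

Nothing is assumed beyond generation $J$, and we shall use the result with $\theta>1/p$.

\begin{proof}
The last assertion follows by approximation in $p$-variation. By homogeneity we take $A=1$. It suffices to bound $F_m$. Indeed, multiplying $x^0$ by $\tau$ with $|\tau|=1$ preserves (\ref{holder}) and changes $F_m(x)$ into $\sum_j\tau^jF_{j,m-j}(x)$, so Cauchy's estimate then bounds each $F_{j,k}$. Fix $\eta\in(0,\theta)$ and an integer $N\ge\max\{p,2/\eta\}$.

\medskip\noindent
{\it Step 1: A polynomial family.} For $I\in\pi_l$, $l\le J$, choose by (R2) a path $g_I$ with ${\bf S}_N(g_I)={\bf S}_N(x_I)$ and $\ell(g_I)\le C2^{-l\theta}$. For $z\in\C$ define paths $y_I(z)$ by descending induction:
\begin{align*}
y_I(z)&=(z^Jg_I)^{-1}\,(z^Jx_I),&& I\in\pi_J,\\
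y_I(z)&=(z^lg_I)^{-1}\,(z^lg_{I'})\;y_{I'}(z)\;(z^lg_{I''})\;y_{I''}(z),&& I\in\pi_l,\ l<J.
\end{align*}
Put $x(z)=g_{I_0}\,y_{I_0}(z)$. By Chen's relations, $Q(z)=F_m(x(z))$ is a polynomial. The same relations give $S(g_I\,y_I(1))=S(x_I)$ by descending induction. Hence $Q(1)=F_m(x)$.

\medskip\noindent
{\it Step 2: The circle $|z|=2^{\theta-1}$.} At generation $l$, the path $x(z)$ contains at most $3\cdot2^l$ pieces of the form $(z^lg)^{\pm1}$, each of length at most $C2^{-l}$. Together with $g_{I_0}$, these pieces have total length at most $C(J+1)$. The remaining $2^J$ pieces $z^Jx_I$ satisfy $\|z^Jx_I\|_p\le1/m$.

For $\Lambda>0$, the quantity $\mathcal N(y)=\sum_{i\ge0}\Lambda^i|S_i(y)|$ is submultiplicative under concatenation, and $\mathcal N(y)\le e^{C\Lambda\ell(y)}$. Take $\Lambda=cm/(J+1)$, with $c$ so small that (R1) gives $\mathcal N(z^Jx_I)\le2$. Then
$$
\Lambda^m|S_m(x(z))|\le \mathcal N(x(z))\le e^{Cm}2^{2m}.
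$$
By (G$_\ka$) it follows that
\begin{equation}\label{inner}
|Q(z)|\le\big(C(J+1)\,m^{\ka-1}\big)^m,\qquad|z|=2^{\theta-1}.
\end{equation}

\medskip\noindent
{\it Step 3: The circle $|z|=2^{\theta-\eta}$.} Multiply the fields $W_i(0,\cdot)$ by a smooth cutoff with compact support in $U$, equal to $1$ on $\frac12U$. The equation of Corollary \ref{local}(a) becomes a real equation on $\C^{n'}$ with $C_b^\infty$ vector fields. We drive it by $\zeta x(z)$, where $|\zeta|\le\delta$ and $\delta$ is small. The constants in this step do not depend on $\delta$ until it is fixed.

Consider the solutions driven by $\zeta y_I(z)$, for all $I\in\pi_l$ and all starting points. Let $a_l$ be the supremum of the distance from the starting point at the final time, and $b_l$ the supremum of that distance over all times.

For $I\in\pi_J$, the path $\zeta y_I(z)=\zeta z^J(g_I^{-1}x_I)$ has ${\bf S}_N=1$, because real linear maps preserve this property. Its $p$-variation is at most $C\delta2^{-J\eta}$. Since $N\eta\ge2$, (R3) gives
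$$
a_J\le C\delta4^{-J},\qquad b_J\le C\delta2^{-J\eta}.
$$

Now let $I\in\pi_l$ with $l<J$. Deleting $\zeta y_{I'}(z)$ and $\zeta y_{I''}(z)$ from $\zeta y_I(z)$ leaves the path $\zeta z^l(g_I^{-1}g_{I'}g_{I''})$. It has ${\bf S}_N=1$ and length at most $C\delta2^{-l\eta}$, so its flow moves each point by at most $C\delta4^{-l}$. For small $\delta$, the flow along $\zeta z^lg_{I''}$ is $2$-Lipschitz by Gronwall's lemma. Reinserting the first deleted path thus changes the final point by at most $2a_{l+1}$, and reinserting the second changes it by at most $a_{l+1}$. This gives the first of the inequalities
$$
a_l\le C\delta4^{-l}+3a_{l+1},\qquad b_l\le C\delta2^{-l\eta}+a_{l+1}+b_{l+1}.
$$
The second follows by adding the displacements along the five pieces of $\zeta y_I(z)$. Consequently
$$
a_l\le C\delta\sum_{i\ge l}3^{i-l}4^{-i}=4C\delta4^{-l},
$$
and then $b_0\le C\delta$, uniformly in $J$.

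The initial piece $\zeta g_{I_0}$ has length at most $C\delta$. We can therefore fix $\delta$, independently of $m$ and $x$, so that the solution driven by $\zeta x(z)$ from $0$ stays in $\frac12U$. There the cutoff has no effect. Corollary \ref{local}(a) gives $|F(\zeta x(z))|\le C$ for $|\zeta|\le\delta$, and Cauchy's estimate yields
\begin{equation}\label{outer}
|Q(z)|\le C\delta^{-m},\qquad|z|=2^{\theta-\eta}.
\end{equation}

\medskip\noindent
{\it Step 4: Conclusion.} By (\ref{inner}), (\ref{outer}) and Hadamard's three circles theorem,
$$
|Q(1)|\le C^m\big((J+1)\,m^{\ka-1}\big)^{m(\theta-\eta)/(1-\eta)}.
$$
Since $J\le1+\log_2m$, the result follows when $\eta$ is small enough.
\end{proof}

\subsection{Interpolation for a scalar noise}\label{sec:scalar}

Let $d=1$. For a function $x:[0,1]\to\C$ with $x_0=0$, write $\hat x_t=(t,x_t)$. Put $\Delta^j=\{0<s_1<\dots<s_j<1\}$, $s_0=0$ and $s_{j+1}=1$. If $x$ is Lipschitz and $\al=1^{k_0}01^{k_1}0\cdots01^{k_j}$, integrating between consecutive time variables gives
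\begin{equation}\label{scalar}
S^\al(\hat x)=\int_{\Delta^j}\prod_{i=0}^j\frac{(x_{s_{i+1}}-x_{s_i})^{k_i}}{k_i!}\,ds.
\end{equation}
This formula extends $F_{j,k}(\hat x)$ to a homogeneous polynomial of degree $k$ in the continuous function $x$, which is continuous for the uniform norm.

Let $v_m(x)$ be the supremum of $\sum_i|x_{t_{i+1}}-x_{t_i}|$ over the partitions of $[0,1]$ into at most $m+1$ intervals. It is a seminorm, bounded by the total variation and by $2(m+1)\|x\|_\infty$.

\begin{lemma}\label{two}
For $m=j+k\ge2$ and continuous $x$ with $x_0=0$,
\begin{align}
|F_{j,k}(\hat x)|&\le C^m\,m^{(\ka-1)m}\,v_m(x)^k,\label{side1}\\
|F_{j,k}(\hat x)|&\le C^m\,m^{j/4}\,\big((\log m)^{\ka-1}\|x\|_\infty\big)^k.\label{side0}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{scalar}) and the multinomial formula, $\sum_{\al\in\cA_{j,k}}|S^\al(\hat x)|\le v_m(x)^k/(j!\,k!)$. Together with (G$_\ka$), this gives (\ref{side1}).

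For (\ref{side0}) we may assume that $x$ is Lipschitz. The value of $F$ at the path $(\tau t,\zeta x_t)$ is $\sum_{j,k}\tau^j\zeta^kF_{j,k}(\hat x)$. Corollary \ref{local}(b) and Cauchy's estimate in $(\tau,\zeta)$ give
$$
|F_{j,k}(\hat x)|\le e^{C_0(j+1)R^\rho}\big(\|x\|_\infty/R\big)^k,\qquad R\ge1.
$$
Take $R=\max\{1,(\log m/(4C_0))^{1-\ka}\}$.
\end{proof}

Now let $H<1/2$ and $\theta=H+\frac12$. Let $\cI_l$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-l}$. For a dyadic interval $I=[s,t]$, let $\Lambda_I$ be the tent function of height $1$ on $I$, and put $x[I]=x_{(s+t)/2}-\frac12(x_s+x_t)$. The interpolation of $x$ with step $2^{-J}$ is
$$
x^{(J)}_t=x_1t+\sum_{l<J}\sum_{I\in\cI_l}x[I]\Lambda_I(t).
$$
Define
$$
\|x\|_*^2=|x_1|^2+\sum_{l\ge0}2^{2lH}\sum_{I\in\cI_l}|x[I]|^2 .
$$

\begin{proposition}\label{interp1}
Let $m=j+k\ge2$, $m\le2^J<2m$ and $J'=\lceil\theta J/H\rceil$. Suppose that $x=g+y$, where $g,y$ are continuous and vanish at $0$, $g=g^{(J')}$, and
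$$
\|g\|_*\le A,\qquad\|y\|_\infty\le A\,m^{-\theta}\sqrt{\log m},\qquad v_m(y)\le A\,m^{1-\theta}.
$$
Then
$$
|F_{j,k}(\hat x)|\le C^mA^k\,m^{-(1-\ka)\theta m+j/4}\,(\log m)^{-\nu k}.
$$
\end{proposition}

\begin{proof}
We may take $A=1$. For $I\in\cI_l$ and $t\in[0,1]$ put
$$
s_I=2^{l\theta}|g[I]|,\qquad V_I=\Big(1+\sum_{\tilde I\supseteq I}s_{\tilde I}^2\Big)^{1/2},\qquad V(t)=\Big(1+\sum_{I\ni t}s_I^2\Big)^{1/2},
$$
where the sums run over dyadic intervals, taken half-open. Since $2\theta-1=2H$, we have $\int_0^1V(t)^2dt\le2$. For $0\le{\rm Re}\,z\le1$ define
$$
g^z_t=g_1t+\sum_{l<J'}\sum_{I\in\cI_l}2^{l(\theta-z)}\,V_I^{(z-\theta)/(1-\theta)}\,g[I]\Lambda_I(t),\qquad x^z=g^z+m^{\theta-z}y.
$$
Then $x^\theta=x$, and $z\mapsto F_{j,k}(\widehat{x^z})$ is entire and bounded on this strip.

Let ${\rm Re}\,z=1$. The coefficient of $\Lambda_I$ has modulus $2^{-l}s_IV_I$, and $|\dot\Lambda_I|=2^{l+1}$ on $I$. Thus $\dot g^z-g_1$ is the final value of a dyadic martingale with square function
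$$
2\Big(\sum_{I\ni t}s_I^2V_I^2\Big)^{1/2}\le2V(t)^2 .
$$
By Davis' inequality \cite{Da}, the $L^1$ norm of a martingale starting from $0$ is at most a universal constant times that of its square function. Applying this to the real and imaginary parts gives $\|\dot g^z\|_{L^1}\le C$. Hence $v_m(x^z)\le C$.

Let ${\rm Re}\,z=0$. The coefficient of $\Lambda_I$ has modulus $s_IV_I^{-\beta}$, where $\beta=\theta/(1-\theta)>1$. Along the intervals containing $t$, the numbers $s_I^2$ are the successive increments of $V_I^2$. Therefore
$$
\sum_{I\ni t}s_I^2V_I^{-2\beta}\le\int_1^\infty v^{-\beta}dv<\infty.
$$
The Cauchy--Schwarz inequality gives $\|g^z\|_\infty\le1+C\sqrt{J'}$. Hence $\|x^z\|_\infty\le C\sqrt{\log m}$.

Use (\ref{side1}) on the line ${\rm Re}\,z=1$ and (\ref{side0}) on the line ${\rm Re}\,z=0$. By the three lines theorem,
$$
|F_{j,k}(\hat x)|\le C^m\,m^{(\ka-1)\theta m}\big(m^{j/4}(\log m)^{(\ka-1/2)k}\big)^{1-\theta}.
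$$
This proves the claim, because $\nu=(\frac12-\ka)(1-\theta)$.
\end{proof}

\section{Gaussian analysis with respect to fBm}

We realize $B$ on the space of continuous functions $w:[0,1]\to\R^d$ with $w_0=0$. Its Cameron--Martin space is denoted by $(\cH,|\cdot|_\cH)$. We write $|h|_{q,I}$ for the ordinary $q$-variation of $h$ on $I$.

Let $H>1/4$, and fix $\gamma$ with $1/4<\gamma<\min\{H,1/2\}$. Put $p=1/\gamma$ and $q=1/(\gamma+\frac12)$, so that $1/p+1/q>1$. The following facts are known.
\begin{itemize}
\item[(F1)] For almost every $w$, the paths $(t,w_t^{(J)})$ converge in $p$-variation to a geometric rough path $\hat w$, which is $\gamma$-H\"older \cite{CQ}, \cite[Section 9.4 and Chapter 15]{FV}.
\item[(F2)] $|h|_{q,[0,1]}\le C|h|_\cH$ for all $h\in\cH$ \cite{FV06}.
\item[(F3)] For almost every $w$ and all $h\in\cH$, the lift $\widehat{w+h}$ is the Young translate of $\hat w$ by $(0,h)$. In particular, $\|\widehat{w+h}\|_{p,I}\le C(\|\hat w\|_{p,I}+|h|_{q,I})$ for all $I$ \cite[Theorem 9.33 and Lemma 15.58]{FV}.
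\end{itemize}

The next lemma holds for every $H$.

\begin{lemma}\label{borell}
Let $\PP(G)\ge1/2$ and $0\le k\le m$. Let $Z$ be a random variable such that $|Z(w+h)|\le(\sqrt m+|h|_\cH)^k$ for all $w\in G$ and $h\in\cH$. Then $\|Z\|_{L^r}\le(C_r\sqrt m)^k$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. By Borell's inequality \cite{Bo}, the set $G+\{h:|h|_\cH\le s\}$ has inner probability at least $1-e^{-s^2/2}$. Hence $\xi=(|Z|^{1/k}-\sqrt m)_+$ satisfies $\PP(\xi>s)\le e^{-s^2/2}$. It follows that $\|\xi\|_{L^{rk}}\le C\sqrt{rk}$, which gives the result.
\end{proof}

We also need two standard properties of $\cH$, whose short proofs we include.

\begin{lemma}\label{cm}
Let $H<1/2$ and $\theta=H+\frac12$.

\noindent{\rm (a)} If $d=1$, then $\|h\|_*\le C|h|_\cH$ for all $h\in\cH$.

\noindent{\rm (b)} Let $h:\R\to\R^d$ be Lipschitz and $1$-periodic, with $h(0)=0$. Then $|h(k\,\cdot)|_\cH\le C_h\,k^\theta$ for all integers $k\ge1$.
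\end{lemma}

\begin{proof}
We may take $d=1$. By the spectral representation of fBm, $\cH$ consists of the restrictions to $[0,1]$ of the functions
$$
h(t)=\int_\R(e^{\ii t\xi}-1)|\xi|^{-\theta}\varphi(\xi)\,d\xi,\qquad\varphi\in L^2(\R),\quad\varphi(-\xi)=\overline{\varphi(\xi)},
$$
and $|h|_\cH$ is a fixed multiple of the least possible $\|\varphi\|_2$.

(a) For $i\in\mathbb Z$ let $\varphi_i$ be the restriction of $\varphi$ to $2^i\le|\xi|<2^{i+1}$, and put $h_i(t)=\int e^{\ii t\xi}|\xi|^{-\theta}\varphi_i(\xi)\,d\xi$. By Plancherel's theorem,
$$
\|h_i\|_2\le C2^{-i\theta}\|\varphi_i\|_2,\qquad\|h_i'\|_2\le C2^{i(1-\theta)}\|\varphi_i\|_2 .
$$
Let $D_l(h)$ be the $\ell^2$ norm of the increments of $h$ over the intervals of $\cI_l$. For $i\le l$ we use $D_l(h_i)^2\le2^{-l}\|h_i'\|_2^2$. For $i>l$ we sum the inequality
$$
|h_i(t)|^2\le2\int_t^{t+2^{-i}}\big(2^i|h_i|^2+2^{-i}|h_i'|^2\big)
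$$
over the points $t\in2^{-l}\mathbb Z$. We obtain
$$
2^{lH}D_l(h)\le C\sum_{i\le l}2^{-(l-i)(1-\theta)}\|\varphi_i\|_2+C\sum_{i>l}2^{-(i-l)H}\|\varphi_i\|_2 .
$$
Young's convolution inequality gives $\sum_l2^{2lH}D_l(h)^2\le C\|\varphi\|_2^2$. This proves (a), since $h[I]$ is half the difference of the increments of $h$ over the two halves of $I$.

(b) Extend $g=h(k\,\cdot)|_{[0,1]}$ by zero. It is represented by a fixed multiple of $|\xi|^\theta$ times its Fourier transform. H\"older's inequality then gives $|g|_\cH\le C\|g\|_2^{1-\theta}\|g'\|_2^\theta\le C_hk^\theta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By scaling, it suffices to prove (\ref{terms}) at $t=1$, where $Y_{j,k}(1)=F_{j,k}(\hat B)$. In the first two subsections, $m=j+k\ge2$ and $m\le2^J<2m$.

\subsection{Study of the terms for $H>1/4$}

Take $\gamma,p,q$ as in Section 4, and put $\theta=1/q=\gamma+\frac12$. Choose a set $G$ of probability at least $1/2$ on which (F1) and (F3) hold and $\|\hat w\|_p\le C$. For $w\in G$ and $h\in\cH$, consider the control
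$$
\omega(I)=|I|+\|\hat w\|_{p,I}^p+\frac{|h|_{q,I}^q}{(1+|h|_\cH)^q}.
$$
By (F2), $\omega([0,1])\le C$. Choose a binary sequence satisfying (\ref{split}). For $I\in\pi_l$ and $l\le J$, (F3) gives
$$
\|\widehat{w+h}\|_{p,I}\le C\big(2^{-l\gamma}+(1+|h|_\cH)2^{-l\theta}\big)\le C\big(\sqrt m+|h|_\cH\big)2^{-l\theta},
$$
because $2^{l(\theta-\gamma)}=2^{l/2}\le\sqrt{2m}$. Apply Proposition \ref{interp} with $A=C(\sqrt m+|h|_\cH)$ and $\ep/2$ in place of $\ep$, and then Lemma \ref{borell}. This yields
$$
\|F_{j,k}(\hat B)\|_{L^r}\le\big(C\,m^{1/2-(1-\ka)\theta+\ep/2}\big)^m .
$$
We may choose $\gamma$ so that $\theta>\theta_H-\ep/2$. This proves (\ref{terms}) with $u_m=m^{\lambda+\ep}$.

\subsection{Study of the terms for $d=1$ and $H<1/2$}

Let $\theta=H+\frac12$ and fix $p>1/H$. For $I\in\cI_J$ put $O_I=2^{JH}|w|_{p,I}$. Each $O_I$ has the law of $|B|_{p,[0,1]}$, which has Gaussian tails by Fernique's theorem. Also $\E\,B[I]^2\le2^{-2lH}$ for $I\in\cI_l$. By Markov's inequality and a union bound, there is $C$ independent of $m$ such that the set $G$ defined by
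$$
\|w^{(J)}\|_*^2\le Cm,\qquad\max_{I\in\cI_J}O_I\le C\sqrt{\log m},\qquad\sum_{I\in\cI_J}O_I^p\le Cm
$$
has probability at least $1/2$.

Let $w\in G$. Then $\|w-w^{(J)}\|_\infty\le Cm^{-H}\sqrt{\log m}$. Adding the points of $2^{-J}\mathbb Z$ to a partition with at most $m+1$ intervals gives at most $3m$ intervals. By H\"older's inequality, both $v_m(w)$ and the total variation of $w^{(J)}$ are therefore at most
$$
(3m)^{1-1/p}\,2^{-JH}\Big(\sum_IO_I^p\Big)^{1/p}\le Cm^{1-H}.
$$
Hence $v_m(w-w^{(J)})\le Cm^{1-H}$.

Let $h\in\cH$ and $J'=\lceil\theta J/H\rceil$. Lemma \ref{cm}(a) gives $\|h^{(J')}\|_*\le C|h|_\cH$ and
$$
\|h-h^{(J')}\|_\infty\le\sum_{l\ge J'}2^{-lH}\|h\|_*\le C|h|_\cH\,m^{-\theta}.
$$
In particular $v_m(h-h^{(J')})\le C|h|_\cH\,m^{1-\theta}$. Thus Proposition \ref{interp1} applies to $x=w+h$, with $g=w^{(J)}+h^{(J')}$ and $A=C(\sqrt m+|h|_\cH)$. By Lemma \ref{borell},
\begin{align*}
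\|F_{j,k}(\hat B)\|_{L^r}&\le C^m\,m^{k/2+j/4-(1-\ka)\theta m}(\log m)^{-\nu k}\\
&=\big(Cm^\lambda(\log m)^{-\nu}\big)^m\,\big(m^{-1/4}(\log m)^\nu\big)^j .
\end{align*}
The last factor is at most $C^m$. This completes the proof of part 1.

\subsection{Study of the remainder term}

Assume (L), and write ${\bf c}^z=(\cD^\al f(z))_\al$ for $z\in\R^n$. Suppose that ${\bf c}^z\in\cE$, and let $V=\sum_iv_i\cD^i$ with $v\in\R^{d+1}$. By (L), the function $s\mapsto\cD^\al f(e^{sV}z)$ is real analytic on $\R$. Its Taylor series at $0$ is the entire function $({\bf c}^z\cdot sv)_\al$, so the two functions coincide. Therefore
$$
{\bf c}^{e^Vz}={\bf c}^z\cdot v\in\cE .
$$
Starting from ${\bf c}^a={\bf c}$ and proceeding segment by segment, we see that, for every real piecewise linear path $x$, $F(x)$ is the value of $f$ at the final point of the solution driven by $x$.

Fix $t>0$, and apply this to $x^J=(s,B_s^{(J)})_{s\le t}$. For a suitable $p>1$ we have $\sup_J\|x^J\|_p<\infty$ almost surely. For $H>1/4$ this is (F1), which holds on any bounded interval. For $d=1$ it follows from (\ref{scalar}), applied on subintervals, since the $B^{(J)}$ are uniformly $1/p$-H\"older on $[0,t]$ for $p>1/H$.

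Use (\ref{split}) with $\omega(I)=|I|+\|x^J\|_{p,I}^p$, and Proposition \ref{interp} with $\theta=1/p$. We get an almost surely finite $A$ such that
$$
\sup_J|F_{j,k}(x^J)|\le\big(A\,m^{-(1-\ka)/(2p)}\big)^m,\qquad m=j+k\ge1.
$$
This bound is summable in $(j,k)$. Letting $J\to\infty$ gives $f(X_t^a)=\sum_{j,k}Y_{j,k}(t)$ almost surely.

If $\ka$ is admissible, $u_m$ decreases to $0$. By (\ref{terms}), the series converges absolutely in $L^r$, and taking expectations gives (\ref{expansion}). Finally, for $t\le T$ we have $t^{j+kH}\le(Ct^H)^{j+k}$. Moreover $u_{m+i}^{m+i}\le u_m^mu_{2+i}^i$ for $m\ge2$. The left side of (\ref{remainder}) is thus at most
$$
\sum_{i\ge0}(Cu_{m+i}t^H)^{m+i}\le(Cu_mt^H)^m\sum_{i\ge0}(Cu_{2+i}T^H)^i ,
$$
and the last sum is finite. \qed

\section{Proof of Theorem \ref{sharp}}

\subsection{A family of examples}

Identify $\R^4$ with $\C^2$. Let $a=(1,0)$, $\phi(z)={\rm Re}\,z_1$ and
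$$
\Sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\Sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Let $\chi:\R^4\to[0,1]$ be smooth and radial, equal to $1$ for $|z|\le3/2$ and to $0$ for $|z|\ge2$. Each vector field of our equations will be either zero or one of $Z_l(z)=\chi(z)\,\ii\Sigma_lz$, $l=1,2$. For $\ka\in(0,1)$ and a bounded real sequence $\beta=(\beta_N)$, put
\begin{equation}\label{f}
f=\chi\sum_{N\ge1}\beta_N\,e^{-N^{1/\ka}}\phi^N .
\end{equation}

\begin{lemma}
These data are smooth and compactly supported, and they satisfy {\rm (U$_\ka$)}.
\end{lemma}

\begin{proof}
We have $Z_l\chi=0$, and $\ii\Sigma_l$ is an isometry. Hence, for $\al\in\cA_m$, the function $\cD^\al(\chi\phi^N)$ is $\chi^{m+1}$ times a sum of at most $N^m$ products of $N$ real linear forms of norm $1$. This function and its gradient are bounded by $C(m+1)N^{m+1}2^N$. Since $\ka<1$,
$$
\sum_NN^{m+1}2^Ne^{-N^{1/\ka}}\le C\sup_{s>0}s^{m+1}e^{-s^{1/\ka}/2}\le C^{m+1}(m!)^\ka .
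$$
The power series in (\ref{f}) is entire in $\phi$, so termwise differentiation is justified.
\end{proof}

For a path $x=(x^1,x^2)$ in $\C^2$, let $M(x)$ be the final value of the solution of
$$
dM=(\Sigma_1\,dx^1+\Sigma_2\,dx^2)\,M,\qquad M_0={\rm Id},
$$
and put $\Theta(x)=\frac12{\rm tr}\,M(x)$. If $x$ is real, then $M(\ii x)\in SU(2)$, and the solution of $dz=Z_1(z)\,dx^1+Z_2(z)\,dx^2$ starting from $a$ ends at $M(\ii x)a$. The value of $\phi$ at this point is $\Theta(\ii x)$. By Lemma \ref{unique}, the series $F(x)$ associated with $\chi\phi^N$ is therefore $\Theta(\ii x)^N$. Its part of degree $m$ is $\ii^m$ times the part of degree $m$ of $\Theta(x)^N$.

\subsection{Lower bounds for the terms}\label{sec:ex1}

Take $b=Z_2$ and $\sigma^1=Z_1$, let the other columns of $\sigma$ vanish, and let $\beta_N=1$ for all $N$. We write $B$ for $B^1$ and $\theta$ for $\theta_H$.

\medskip\noindent
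{\it Step 1: Positivity.} Let $x_t=(\zeta B_t,\tau t)$. Expand $M(x)$ in powers of $\tau$ by variation of constants. Since $\Sigma_1\Sigma_2=-\Sigma_2\Sigma_1$, we get, with the notation of Section \ref{sec:scalar},
$$
M(x)=\sum_{j\ge0}\tau^j\,\Sigma_2^j\int_{\Delta^j}e^{\zeta G_s\Sigma_1}ds,\qquad G_s=\sum_{i=0}^j(-1)^i(B_{s_{i+1}}-B_{s_i}).
$$
Taking the trace gives
$$
\Theta(x)=\sum_{j,k\ {\rm even}}\tau^j\zeta^k\,\Theta_{j,k},\qquad\Theta_{j,k}=\frac1{k!}\int_{\Delta^j}G_s^k\,ds\ge0 .
$$
Thus all Taylor coefficients of $\Theta(x)^N$ in $(\tau,\zeta)$ are nonnegative. It follows that the nonzero $\Gamma_{j,k}$ with a given value of $j+k$ have the same sign, so grouping them causes no cancellation. It also follows that, for even $j,k$ and every $N$,
\begin{equation}\label{pos}
|\Gamma_{Nj,Nk}|\ge e^{-N^{1/\ka}}\,\E\,\Theta_{j,k}^N .
\end{equation}

\medskip\noindent
{\it Step 2: Gaussian moments.} Let $k$ be large and even. We claim that, for a suitable even $j\le2k/\log k$ and all $N$,
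\begin{equation}\label{mom}
\E\,\Theta_{j,k}^N\ge\big(c\,k^{-\theta}(\log k)^{\theta-1}\sqrt{kN}\big)^{kN}.
\end{equation}
Recall that the moment of even order $l$ of a standard Gaussian variable is at least $(l/e)^{l/2}$. If $H\ge1/2$, take $j=0$. Then $\Theta_{0,k}=B_1^k/k!$, and (\ref{mom}) follows.

If $H<1/2$, take $j=2\lfloor k/\log k\rfloor$. The box $\prod_{i=1}^j(\frac{i-1}j,\frac ij)$ lies in $\Delta^j$ and has volume $j^{-j}\ge e^{-2k}$. The average of $G_s$ over this box is
$$
\bar G(B)=B_1+2j\int_0^1{\rm sgn}(\sin\pi jt)\,B_t\,dt .
$$
By Jensen's inequality, $\Theta_{j,k}\ge e^{-2k}\bar G(B)^k/k!$. For $h(t)=\sin\pi jt$ we have $\bar G(h)=4j/\pi$, and $|h|_\cH\le Cj^\theta$ by Lemma \ref{cm}(b). Since $|\bar G(h)|\le\|\bar G(B)\|_{L^2}|h|_\cH$, the centered Gaussian variable $\bar G(B)$ has standard deviation at least $cj^{1-\theta}$. This gives (\ref{mom}).

\medskip\noindent
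{\it Step 3: Choice of $N$.} Let $N=\lceil k^{\ka/(1-\ka)}\rceil$ and $m=N(j+k)$. Then
$$
N^{1/\ka}\le CkN,\qquad k\asymp m^{1-\ka},\qquad 0\le m-kN\le Cm/\log m .
$$
By (\ref{pos}) and (\ref{mom}),
$$
|\Gamma_{Nj,Nk}|\ge\big(c\,m^\lambda(\log m)^{\theta-1}\big)^{kN}.
$$
The logarithm of the base is $O(\log m)$. Replacing the exponent $kN$ by $m$ therefore changes the right side by a factor between $C^{-m}$ and $C^m$. This proves (\ref{lower}), and hence part 1.

If $H\ge1/2$ and $\ka=1/2$, then (\ref{lower}) reads $|\Gamma_{j,k}|\ge c^m$. This proves part 2 for $H\ge1/2$.

\subsection{The critical exponent for $d\ge2$ and $1/4<H<1/2$}

Let $\ka=\ka_H$, so that $1/\ka=1+1/(2H)$. Take $b=0$, $\sigma^1=Z_1$ and $\sigma^2=Z_2$, and let the other columns vanish. We write $B$ for $(B^1,B^2)$. Only the terms with $j=0$ occur in (\ref{series}).

\medskip\noindent
{\it Step 1: A tail estimate.} We show that there is $C_1$ such that, for every $\mu>0$ and all integers $k\ge k_0(\mu)$,
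\begin{equation}\label{tail}
\PP\big(|\Theta(\mu B)|\ge e^k\big)\ge\tfrac14\exp\big(-C_1k^{2H+1}/\mu^2\big).
\end{equation}
Let $h$ be the $1$-periodic path which starts at $0$ and runs once around the square $[0,s]^2$ in each period, where $\sinh^4s=2$. Its matrix over one period is
$$
M_*=e^{-s\Sigma_2}e^{-s\Sigma_1}e^{s\Sigma_2}e^{s\Sigma_1},\qquad \det M_*=1,\qquad{\rm tr}\,M_*=2-4\sinh^4s=-6.
$$
In a suitable real basis we therefore have
$$
-M_*=\begin{pmatrix}3&\sqrt8\\ \sqrt8&3\end{pmatrix}.
$$

Choose a set $G$ of probability at least $1/2$ on which (F1) and (F3) hold and $\|\hat w\|_{p,I}\le C|I|^{1/p}$ for all $I$. Let $w\in G$ and $h_k=h(k\,\cdot)/\mu$. On each interval $[\frac{i-1}k,\frac ik]$, the lift of $\mu(w+h_k)$ is, after reparametrization, the translate by $h|_{[0,1]}$ of a rough path with $p$-variation at most $C\mu k^{-1/p}$.

Young translation and the solution map of a linear equation are continuous in $p$-variation \cite[Sections 9.4 and 10.7]{FV}. So the matrices $M_1,\dots,M_k$ of these $k$ pieces tend to $M_*$ as $k\to\infty$, uniformly in the index and in $w\in G$. For $k\ge k_0(\mu)$, each $-M_i$ has positive entries in the chosen basis, and its diagonal entries are at least $e$. Hence $|\frac12{\rm tr}(M_k\cdots M_1)|\ge e^k$. In other words, $|\Theta(\mu B)|\ge e^k$ on $G+h_k$.

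The Cameron--Martin formula and the Cauchy--Schwarz inequality give
$$
\PP(G+h_k)\ge\PP(G)^2e^{-|h_k|_\cH^2}.
$$
Together with Lemma \ref{cm}(b), this proves (\ref{tail}).

\medskip\noindent
{\it Step 2: Moments.} Fix $\mu>0$ with $\mu^2\ge16C_1$. For large even $N$ take $k=\lceil3N^{1/(2H)}\rceil$. Then $Nk\ge3N^{1/\ka}$ and $k^{2H+1}\le16N^{1/\ka}$. By (\ref{tail}),
\begin{equation}\label{big}
\E\,\Theta(\mu B)^N\ge\tfrac14\exp\big(2N^{1/\ka}\big).
\end{equation}

\medskip\noindent
{\it Step 3: Choice of $f$.} Let $\gamma_{N,m}$ be the expectation of the part of degree $m$ of $\Theta(B)^N$. By (R1), the expansion of $\Theta(\mu B)^N$ in powers of $\mu$ converges almost surely. By (\ref{terms}), applied to $\chi\phi^N$ with exponent $0$, it also converges in $L^1$. Thus
$$
\E\,\Theta(\mu B)^N=\sum_m\gamma_{N,m}\mu^m .
$$
Let $t_0^H=2\mu$. For the function (\ref{f}), the term of order $m$ of (\ref{series}) at time $t_0$ is
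$$
\ii^m(2\mu)^m\sum_{N\ge1}\beta_N\,e^{-N^{1/\ka}}\gamma_{N,m}.
$$
Since $|\gamma_{N,m}|\le C_mN^m$, this is a continuous linear functional of $\beta\in\ell^\infty$.

Suppose that these terms were bounded in $m$ for every $\beta$. The Banach--Steinhaus theorem would give $(2\mu)^m|\gamma_{N,m}|\le Ce^{N^{1/\ka}}$ for all $N$ and $m$. Summing over $m$, we would get $\E\,\Theta(\mu B)^N\le2Ce^{N^{1/\ka}}$, which contradicts (\ref{big}). Hence, for some $\beta$, the terms are unbounded at $t_0$, and therefore at every $t\ge t_0$. This completes the proof of part 2. \qed

\end{document}
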